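\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\ACWO}{AC_{WO}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\E}{\mathcal{E}}

\begin{document}

\begin{center}
\textbf{\Large On well-ordered choice and the Baire and Ramsey properties}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{\small Abstract}

{\small We prove in $ZF$ that the axiom of choice for well-ordered families yields a well-orderable unbounded subset of $\omega^\omega$. As a result, it yields a set of reals without the Baire property and refutes every infinite exponent partition relation on the ordinals, including $\omega\rightarrow(\omega)^\omega$.}
\end{center}

\textbf{\large Introduction}

Starting from an inaccessible cardinal, Solovay ([So]) obtained a model of $ZF+DC$ in which all sets of reals are Lebesgue measurable and have the Baire property, and Mathias ([Ma]) showed that $\omega\rightarrow(\omega)^\omega$ holds there too. This raises the problem of how much choice beyond $DC$ each of these statements can tolerate. For measure the answer is very little, since Shelah ([Sh:176]) derived a non-measurable set from $DC$ and the existence of $\aleph_1$ distinct reals. Much less is known for category. Woodin asked whether $DC_{\omega_1}$ is compatible with the Baire property for all sets, and the positive answer in [JuSh] was retracted in 2020. As for partitions, $AC$ refutes all infinite exponent partition relations on the ordinals ([ER]). Kleinberg and Seiferas ([KS]) investigated in 1973 whether choice for well-ordered families, $\ACWO$, is enough for this. To our knowledge, the basic case $\omega\rightarrow(\omega)^\omega$ has remained open, as has the question of whether $\ACWO$ implies the existence of a set without the Baire property.

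Here we settle both problems. The usual sources of irregular sets are unavailable: Truss' model $\mathfrak{N}_{\aleph_1}$ ([Tr]) satisfies $\ACWO$, yet it has no well-ordering of the reals, no Bernstein set and no non-principal ultrafilter on $\omega$. Chen ([Ch]) recently showed that in this model every set is Marczewski measurable and no dominating family is well-orderable, while the constructible reals are unbounded and lack the Baire property. The last two facts are proved using specific features of Cohen forcing. It turns out that sets of both kinds exist in every model of $\ACWO$. We use the following terminology:

\textbf{Definition 1:} a. $\ACWO$ is the statement that every well-orderable family of nonempty sets has a choice function.

b. A function $d\in\omega^\omega$ dominates a class $C$ if every $f\in C\cap\omega^\omega$ satisfies $f\leq^* d$, that is, $f(n)\leq d(n)$ for all but finitely many $n$. A set $B\subseteq\omega^\omega$ is unbounded if no $d$ dominates it.

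c. For ordinals $\beta\leq\kappa$ and $H\subseteq\kappa$, $[H]^\beta$ is the set of subsets of $H$ of order type $\beta$. The relation $\kappa\rightarrow(\beta)^\beta$ says that every $c:[\kappa]^\beta\rightarrow 2$ is constant on $[H]^\beta$ for some $H\in[\kappa]^\beta$.

Our result is:

\textbf{Theorem 2:} Assume $ZF+\ACWO$.

a. There is a well-orderable unbounded subset of $\omega^\omega$.

b. There is a filter on $\omega$ which has a well-orderable base and does not have the Baire property. There is also a set which is not Laver measurable.

c. For all ordinals $\omega\leq\beta\leq\kappa$ there is $c:[\kappa]^\beta\rightarrow 2^\omega$ that maps $[H]^\beta$ onto $2^\omega$ for every $H\in[\kappa]^\beta$. In particular $\kappa\nrightarrow(\beta)^\beta$, and there is a subset of $[\omega]^\omega$ without the Ramsey property.

The main work is in clause (a). We look for a set $\E$ of parameters and an element $e\in\E$ which is ``full'', meaning that every nonempty ordinal definable subset of $\E$ has a member that is ordinal definable from $e$. Suppose that some real dominates $OD_e$. By fullness, $OD_e$ then contains a copy of this situation, namely another full parameter $e'$ together with a real dominating $OD_{e'}$. Passing repeatedly to the least such copy produces an infinite descending sequence of ordinals.

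The difficulty is to get a full parameter. $\ACWO$ selects a member from each of the relevant sets, but the selection is a priori an object of higher type than the members of $\E$. We show that for a suitable $\E$ consisting of $\omega_1$-sequences, all members of any well-orderable subset of $\E$ are ordinal definable from a single member of $\E$.

This last step adapts the argument behind Shelah's theorem ([Sh:497], see also [CFMRS]) that if $\mu$ is a singular strong limit cardinal of uncountable cofinality, then $\mathcal{P}(\mu)\subseteq HOD_x$ for some $x\subseteq\mu$. That theorem requires a well-ordering of $H(\mu)$, whereas in our setting even the reals need not be well-orderable. The descending sequence comes from Hjorth's theorem that dominating reals cannot be iterated along the reverse of $\omega$ (see [Ro, Fact 2.9]). The closest earlier argument is due to Robinson ([Ro]), who combined the theorems of Shelah and Hjorth in $ZFC$ to show that a definable cone homogeneous forcing which adds a dominating real changes the theory with ordinal parameters. The recursion on least pairs in Main Claim 11 appears in that proof. The filter in clause (b) is obtained from clause (a) by following Simon's construction of a non-meager filter with $\mathfrak{b}$ generators (see [Bl, Section 9]).

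\textbf{\large Proof of the main result}

We work in $ZF+\ACWO$ throughout. For a set $e$, let $OD_e$ be the class of sets definable in $V$ from $e$ and ordinals, and let $OD=OD_\emptyset$. For $x\in\omega^\omega$, let $\omega_1^x$ be the supremum of the order types of the well-orderings of $\omega$ that are recursive in $x$. The following classical results will be used.

\textbf{Fact 3:} a. (Jensen, see [Je, Chapter 8]) $\ACWO$ implies $DC$. Hence $\omega_1$ is regular, and a relation on a set with no infinite descending sequence is well-founded.

b. ([MS], provable in $ZF$) The relation ``$x\in OD_e$'' is definable, and a single formula defines from each $e$ a well-ordering $<_e$ of $OD_e$. A set definable from finitely many members of $OD_e$ belongs to $OD_e$. In particular, $A\cap OD_e$ is well-orderable for every set $A$, and $e'\in OD_e$ implies $OD_{e'}\subseteq OD_e$.

c. (Spector [Sp], relativized) If a well-ordering of a subset of $\omega\times\omega$ is arithmetic in $y\in\omega^\omega$, then its order type is less than $\omega_1^y$. $\square$

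We begin with the Galvin--Hajnal ranks ([GH]).

\textbf{Definition 4:} Fix an ordinal $\lambda>0$, and let $f,g$ range over the functions from $\omega_1$ to $\lambda$.

a. For an uncountable $Z\subseteq\omega_1$, let $g<_Zf$ iff $\{i\in Z: g(i)\geq f(i)\}$ is countable.

b. Let $\rk_Z(f)=\sup\{\rk_Z(g)+1: g<_Zf\}$ and $\rk(f)=\rk_{\omega_1}(f)$.

c. Let $J(f)$ be the set of uncountable $Z\subseteq\omega_1$ such that $\rk_Z(f)=\rk(f)$.

The ranks are well-defined by Fact 3(a). Indeed, if $(f_n:n<\omega)$ were $<_Z$-descending, then $(f_n(i):n<\omega)$ would be a descending sequence of ordinals for every large enough $i\in Z$.

\textbf{Claim 5:} a. If $Z_0,Z_1\subseteq\omega_1$ are disjoint and $Z_0\cup Z_1$ is co-countable, then for every $f$, at least one of $Z_0,Z_1$ belongs to $J(f)$.

b. If $f(i)\neq g(i)$ for all but countably many $i$, then $(\rk(f),J(f))\neq(\rk(g),J(g))$.

\textbf{Proof:} a. If one of the sets is countable, then the other one induces the same relation as $\omega_1$, and we are done. So assume that both are uncountable. Since $<_{\omega_1}$ is contained in $<_{Z_l}$, we have $\rk(f)\leq\rk_{Z_l}(f)$ for $l=0,1$. It is therefore enough to prove by induction on $\alpha$ that for every $f$,
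\[
\min\{\rk_{Z_0}(f),\rk_{Z_1}(f)\}\geq\alpha\quad\Longrightarrow\quad\rk(f)\geq\alpha .
\]
Suppose that the left side holds and $\beta<\alpha$. For $l=0,1$ take $g_l<_{Z_l}f$ with $\rk_{Z_l}(g_l)\geq\beta$. Let $g$ agree with $g_0$ on $Z_0$ and with $g_1$ elsewhere. Then $g$ and $g_l$ have the same $<_{Z_l}$-predecessors, so $\rk_{Z_l}(g)\geq\beta$ for $l=0,1$. By the induction hypothesis $\rk(g)\geq\beta$, and as $g<_{\omega_1}f$, we get $\rk(f)>\beta$.

b. Suppose that the two pairs are equal. By (a), one of the sets $\{i:f(i)<g(i)\}$ and $\{i:g(i)<f(i)\}$ belongs to $J(f)=J(g)$. Call it $Z$. Then
\[
\rk_Z(f)=\rk(f)=\rk(g)=\rk_Z(g),
\]
which is impossible since $f<_Zg$ or $g<_Zf$. $\square$

Next we introduce the set of parameters.

\textbf{Definition 6:} a. Let $\gamma$ be the ordinal $\omega_1+\omega_1$, and let $\E$ be the set of all functions from $\omega_1$ to $V_\gamma$.

b. We call $e\in\E$ full if every nonempty $S\subseteq\E$ with $S\in OD$ has a member in $OD_e$.

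\textbf{Observation 7:} a. If $a\in\E$ and $i<\omega_1$, then $a\restriction i\in V_\gamma$.

b. Every set $J(f)$ as in Definition 4 belongs to $V_\gamma$, regardless of $\lambda$.

c. The set of full elements of $\E$ is definable without parameters.

d. If $e$ is full, then every nonempty $P\subseteq\E\times\omega^\omega$ with $P\in OD$ has a member in $OD_e$.

\textbf{Proof:} For (a), $a\restriction i$ is a countable subset of $V_\gamma$ and $cf(\gamma)=\omega_1$. For (b), $J(f)\subseteq\mathcal{P}(\omega_1)\subseteq V_{\omega_1+1}$. Clause (c) follows from Fact 3(b). For (d), define an injection $\pi:\E\times\omega^\omega\rightarrow\E$ by $\pi(a,d)(0)=d$ and $\pi(a,d)(1+i)=a(i)$. The set $\pi[P]$ is $OD$, so it has a member in $OD_e$, and the preimage of that member is in $OD_e$ as well. $\square$

\textbf{Claim 8:} If $A\subseteq\E$ is well-orderable, then $A\subseteq OD_e$ for some $e\in\E$.

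\textbf{Proof:} We may assume that $A\neq\emptyset$. Let
\[
T=\{a\restriction i: a\in A,\ i<\omega_1\}.
\]
By Observation 7(a), $T\subseteq V_\gamma$, and $T$ is well-orderable because it is an image of $A\times\omega_1$. Fix a reflexive well-ordering $W_0$ of $T$. Let $\lambda$ be its order type and let $h:T\rightarrow\lambda$ be the order isomorphism. We apply Definition 4 with this $\lambda$.

Let $[T]$ be the set of all $b\in\E$ such that $b\restriction i\in T$ for every $i<\omega_1$, so $A\subseteq[T]$. For $b\in[T]$ define $f_b:\omega_1\rightarrow\lambda$ by $f_b(i)=h(b\restriction i)$. If $b,b'\in[T]$ and $b(j)\neq b'(j)$, then $f_b(i)\neq f_{b'}(i)$ for all $i>j$. Thus Claim 5(b) gives:

$(*)$ The map $b\mapsto(\rk(f_b),J(f_b))$ is one-to-one on $[T]$.

Now let $Y=\{J(f_a):a\in A\}$. This set is an image of $A$, hence well-orderable, and $Y\subseteq V_\gamma$ by Observation 7(b). Fix a reflexive well-ordering $W_1$ of $Y$. Since $\gamma$ is a limit ordinal, $W_0$ and $W_1$ are subsets of $V_\gamma$. Define $e\in\E$ by
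\[
e(i)=(W_0\cap V_{\omega_1+i},\ W_1\cap V_{\omega_1+i})\qquad(i<\omega_1).
\]
We recover $W_0$ and $W_1$ from $e$ by taking unions. Hence $T$, $\lambda$, $h$, $[T]$ and the map in $(*)$ are definable from $e$. Moreover, each member of $Y$ is definable from $e$ and its position in $W_1$.

Let $a\in A$. Then $\rk(f_a)$ is an ordinal and $J(f_a)\in Y\subseteq OD_e$. By $(*)$, $a$ is the only member of $[T]$ with these two invariants. Therefore $a\in OD_e$. $\square$

\textbf{Claim 9:} There is a full $e\in\E$.

\textbf{Proof:} By Fact 3(b), the family of nonempty $OD$ subsets of $\E$ is well-orderable, so it has a choice function by $\ACWO$. The range $A$ of this function is a well-orderable subset of $\E$. By Claim 8 there is $e\in\E$ with $A\subseteq OD_e$, and this $e$ is full. $\square$

The next claim is the key step in Hjorth's theorem. We include its proof for completeness.

\textbf{Claim 10:} Let $x,d,y\in\omega^\omega$. If $d$ dominates $OD_x$ and both $x$ and $d$ are recursive in $y$, then $\omega_1^x<\omega_1^y$.

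\textbf{Proof:} Let $I$ be the set of indices $i$ such that the $i$th program with oracle $x$ computes a strict linear ordering $R_i$ of $\omega$. The set $I$ is arithmetic in $x$. Let $I_0$ be the set of $i\in I$ for which $R_i$ is a well-ordering. We show that for $i\in I$, we have $i\notin I_0$ iff:

$(**)$ There is $k<\omega$ such that for every $n<\omega$ there is an $R_i$-descending sequence $s$ of length $n$ with $s(j)\leq d(j)+k$ for all $j<n$.

If $(**)$ holds, then K\"onig's lemma gives an infinite $R_i$-descending sequence. Conversely, suppose that $i\notin I_0$. Let $f(0)$ be the numerically least member of the ill-founded part of $R_i$, and let $f(j+1)$ be the numerically least member of the ill-founded part that is $R_i$-below $f(j)$. Then $f\in OD_x$, so $f\leq^*d$. Hence there is $k$ with $f(j)\leq d(j)+k$ for all $j$, and $(**)$ follows.

Thus $I_0$ is arithmetic in $y$. Order $I_0\times\omega$ by letting $(i,m)$ precede $(i',m')$ iff either $i<i'$, or $i=i'$ and $m\,R_i\,m'$. This is a well-ordering which is arithmetic in $y$. Every well-ordering of $\omega$ recursive in $x$ embeds into it, so its order type is at least $\omega_1^x$. By Fact 3(c), its order type is less than $\omega_1^y$. $\square$

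\textbf{Main Claim 11:} If $e^*\in\E$ is full, then $\omega^\omega\cap OD_{e^*}$ is unbounded.

\textbf{Proof:} Assume otherwise. Then the set
\[
P=\{(a,d)\in\E\times\omega^\omega: a\text{ is full and }d\text{ dominates }OD_a\}
\]
is nonempty. It is definable without parameters, by Fact 3(b) and Observation 7(c). By Observation 7(d), $P\cap OD_e\neq\emptyset$ for every full $e$. For each full $e$, let $(\Phi(e),D(e))$ be the $<_e$-least member of $P\cap OD_e$. The functions $\Phi$ and $D$ are definable without parameters. As $\Phi(e)$ is again full, $\Phi$ can be iterated.

Fix a recursive bijection $\langle\cdot,\cdot\rangle:\omega\times\omega\rightarrow\omega$. For each full $e$, define $x_e\in\omega^\omega$ by
\[
x_e(\langle n,k\rangle)=D(\Phi^n(e))(k).
\]
The following hold for every full $e$:

$(\alpha)$ $x_e\in OD_e$, since $x_e$ has just been defined from $e$.

$(\beta)$ $D(e)$ and $x_{\Phi(e)}$ are recursive in $x_e$, since $D(e)(k)=x_e(\langle 0,k\rangle)$ and $x_{\Phi(e)}(\langle n,k\rangle)=x_e(\langle n+1,k\rangle)$.

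$(\gamma)$ $D(e)$ dominates $OD_{x_{\Phi(e)}}$. Indeed, $D(e)$ dominates $OD_{\Phi(e)}$ by the definition of $P$, and $OD_{x_{\Phi(e)}}\subseteq OD_{\Phi(e)}$ by $(\alpha)$ applied to $\Phi(e)$.

By $(\beta)$, $(\gamma)$ and Claim 10, we have $\omega_1^{x_{\Phi(e)}}<\omega_1^{x_e}$ for every full $e$. Applying this to $e^*,\Phi(e^*),\Phi^2(e^*),\ldots$ gives an infinite descending sequence of ordinals, a contradiction. $\square$

Using Claim 9, fix a full $e$ and let $B=\omega^\omega\cap OD_e$. By Fact 3(b) and Main Claim 11, $B$ is well-orderable and unbounded, which proves Theorem 2(a). Note that $B$ is closed under finite modifications and under pointwise maxima of pairs, and that each $f\in B$ lies below the nondecreasing function $f^+\in B$ given by $f^+(n)=\max\{f(m):m\leq n\}$.

We turn to clauses (b) and (c). Below, a filter is a proper filter on $\omega$ containing the cofinite sets, regarded as a subset of $2^\omega$. A filter $F$ is feeble if there are $n_0<n_1<\cdots$ such that each $X\in F$ meets all but finitely many of the intervals $[n_k,n_{k+1})$.

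\textbf{Claim 12:} There is a filter $F$ which has a well-orderable base and is not feeble.

\textbf{Proof:} Case I: There is $g\in\omega^\omega$ such that $g\nleq^*f$ for every $f\in B$. We may take $g$ to be increasing. For $f\in B$, the set $X_f=\{n:f(n)<g(n)\}$ is infinite, and $X_f\cap X_{f'}=X_{\max(f,f')}$. So the sets $X_f\setminus m$, for $f\in B$ and $m<\omega$, form a well-orderable base of a filter $F$.

Suppose that $(n_k:k<\omega)$ witnesses that $F$ is feeble, and let $f\in B$. For every large enough $k$ there is $m\in X_{f^+}\cap[n_k,n_{k+1})$. As $k\leq m$,
\[
f(k)\leq f^+(m)<g(m)\leq g(n_{k+1}).
\]
Thus the function $k\mapsto g(n_{k+1})$ dominates $B$, a contradiction.

Case II: Otherwise. The Boolean algebra $\mathcal{P}(\omega)\cap OD_e$ is well-orderable, so by transfinite recursion it has an ultrafilter $U$ containing the cofinite sets. Let $F$ be the filter with base $U$.

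Given $n_0<n_1<\cdots$, let $p(m)=n_{k+1}$, where $k$ is least such that $n_k\geq m$. By the case assumption and closure under finite modifications, there is $f\in B$ with $f(m)\geq p(m)$ for all $m$. Let $m_0=0$ and $m_{j+1}=f(m_j)$. Each interval $[m_j,m_{j+1})$ then contains some $[n_k,n_{k+1})$. The set $\bigcup_{j}[m_{2j},m_{2j+1})$ is in $OD_e$, so either it or its complement belongs to $U$. Each of these two sets misses infinitely many of the intervals $[n_k,n_{k+1})$. Hence $F$ is not feeble. $\square$

The first clause of the next claim is due to Talagrand ([Ta]). We repeat the argument to make clear that $DC$ suffices.

\textbf{Claim 13:} Let $F$ be a filter which is not feeble.

a. $F$ does not have the Baire property.

b. Let $C=\{x\in\omega^\omega:\bigcup_n[x(2n),x(2n+1))\in F\}$. Every Laver tree has a branch in $C$ and a branch outside $C$, so $C$ is not Laver measurable.

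\textbf{Proof:} a. Suppose that $F$ has the Baire property. As $F$ is invariant under finite modifications, it is meager or comeager. Complementation is a homeomorphism that maps $F$ to a set disjoint from $F$, so $F$ is meager. Cover $F$ by an increasing sequence $(K_k:k<\omega)$ of closed nowhere dense sets. Recursively choose $0=n_0<n_1<\cdots$ and $t_k\subseteq[n_k,n_{k+1})$ such that no $X\in K_k$ satisfies $X\cap[n_k,n_{k+1})=t_k$. Some $X\in F$ misses infinitely many of these intervals. Then $X'=X\cup\bigcup_kt_k$ belongs to $F$, and $X'\cap[n_k,n_{k+1})=t_k$ for infinitely many $k$. So $X'$ belongs to no $K_k$, a contradiction.

b. Let $T$ be a Laver tree with stem $s$, and let $m_0$ exceed all entries of $s$. Given $m_j$, only finitely many nodes $s^\frown t\in T$ have $t$ strictly increasing with all entries below $m_j$. Choose $m_{j+1}>m_j$ so that each of them has an immediate successor in $T$ whose last entry lies in $I_j=[m_j,m_{j+1})$. Then for any $l_0<l_1<\cdots$ there is a branch $s^\frown z$ of $T$ with $z(n)\in I_{l_n}$ for all $n$.

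Since $F$ is not feeble, there are $X\in F$ and $j_0<j_1<\cdots$ such that $X$ misses every $I_{2j_k}\cup I_{2j_k+1}$. Apply the previous paragraph to the sequence $2j_0,2j_0+1,2j_1,2j_1+1,\ldots$, and also to this sequence with its first term deleted. We get two eventually increasing branches $x$ of $T$. For one of them, $X$ misses $[x(n),x(n+1))$ for all large odd $n$, so $x\in C$. For the other, the same holds for all large even $n$, so $x\notin C$. $\square$

Claims 12 and 13 prove Theorem 2(b). It remains to construct the colorings.

\textbf{Claim 14:} There is $c_0:[\omega]^\omega\rightarrow 2^\omega$ that maps $[x]^\omega$ onto $2^\omega$ for every $x\in[\omega]^\omega$.

\textbf{Proof:} Enumerate $B$ as $(f_\alpha:\alpha<\mu)$. For $x\in[\omega]^\omega$ with increasing enumeration $x_0<x_1<\cdots$ and $f\in B$, let
\[
N(x,f)=\{n: x_{n+1}\leq f(x_n)\}.
\]
If $N(x,f)$ were finite for every $f\in B$, then every $f\in B$ would satisfy $f(n)\leq f^+(x_n)<x_{n+1}$ for all large $n$, contrary to the unboundedness of $B$. So we can let $\alpha(x)$ be the least $\alpha$ such that $N(x,f_\alpha)$ is infinite. Let $k_0<k_1<\cdots$ enumerate $N(x,f_{\alpha(x)})$, and define
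\[
c_0(x)(j)=(k_{j+1}-k_j)\bmod 2.
\]
If $y\in[x]^\omega$ and $y_m=x_n$, then $y_{m+1}\geq x_{n+1}$. Hence $N(y,f)$ is finite whenever $N(x,f)$ is, and so $\alpha(y)\geq\alpha(x)$.

Now fix $x\in[\omega]^\omega$ and $r\in2^\omega$, and let $f=f_{\alpha(x)}$. Recursively choose sets $b_j\subseteq x$ of size $2+r(j)$ such that:

$(\alpha)$ The first two elements of $b_j$ are $x_n$ and $x_{n+1}$ for some $n\in N(x,f)$.

$(\beta)$ The third element of $b_j$, if there is one, exceeds $f(x_{n+1})$ for this $n$.

$(\gamma)$ $\min b_{j+1}$ exceeds both $\max b_j$ and $f(\max b_j)$.

This is possible because $N(x,f)$ is infinite. Let $y=\bigcup_jb_j$. Then $m\in N(y,f)$ iff $y_m=\min b_j$ for some $j$. In particular $N(y,f)$ is infinite, so $\alpha(y)=\alpha(x)$. The difference between the $j$th member of $N(y,f)$ and the next one is $|b_j|=2+r(j)$. Therefore $c_0(y)=r$. $\square$

Finally, let $\omega\leq\beta\leq\kappa$. By $\ACWO$, choose for each $\delta\leq\kappa$ of cofinality $\omega$ a strictly increasing sequence $(\delta_n:n<\omega)$ cofinal in $\delta$, with $\delta_0=0$. For $s\in[\kappa]^\omega$ with supremum $\delta$, let
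\[
q(s)=\{n: s\cap[\delta_n,\delta_{n+1})\neq\emptyset\}\in[\omega]^\omega .
\]
For $u\in[\kappa]^\beta$, let $c(u)=c_0(q(s))$, where $s$ consists of the first $\omega$ elements of $u$.

Given $H\in[\kappa]^\beta$ and $r\in2^\omega$, let $s$ consist of the first $\omega$ elements of $H$, and let $\delta=\sup s$. By Claim 14 there is an infinite $y\subseteq q(s)$ with $c_0(y)=r$. The set $t=s\cap\bigcup_{n\in y}[\delta_n,\delta_{n+1})$ has order type $\omega$ and supremum $\delta$, and $q(t)=y$. Hence $u=t\cup(H\setminus s)$ belongs to $[H]^\beta$ and $c(u)=r$. This gives clause (c), and Theorem 2 is proved. $\square$

Our argument does not decide the following.

\textbf{Question:} Does $ZF+\ACWO$ prove that there is a well-orderable splitting family? Does it prove that there is an infinite mad family?

\textbf{\large References}

{[Bl]} Andreas Blass, Combinatorial cardinal characteristics of the continuum, in: Handbook of Set Theory, Springer, 2010, 395--489

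{[Ch]} Jason Zesheng Chen, Ideals, well-orderable families, and Baire category in Truss's Feferman-type model, arXiv:2608.21649

{[CFMRS]} James Cummings, Sy-David Friedman, Menachem Magidor, Assaf Rinot and Dima Sinapova, Ordinal definable subsets of singular cardinals, Israel J. Math. 226 (2018), 781--804

{[ER]} Paul Erd\H{o}s and Richard Rado, Combinatorial theorems on classifications of subsets of a given set, Proc. London Math. Soc. (3) 2 (1952), 417--439

{[GH]} Fred Galvin and Andr\'as Hajnal, Inequalities for cardinal powers, Ann. of Math. 101 (1975), 491--498

{[Je]} Thomas Jech, The Axiom of Choice, North-Holland, 1973

{[JuSh]} Haim Judah and Saharon Shelah, Baire property and axiom of choice, Israel J. Math. 84 (1993), 435--450 (retracted in 2020)

{[KS]} E. M. Kleinberg and J. I. Seiferas, Infinite exponent partition relations and well-ordered choice, J. Symbolic Logic 38 (1973), no. 2, 299--308

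{[Ma]} A. R. D. Mathias, Happy families, Ann. Math. Logic 12 (1977), 59--111

{[MS]} John Myhill and Dana Scott, Ordinal definability, in: Axiomatic Set Theory, Proc. Sympos. Pure Math. 13, Part I, Amer. Math. Soc., 1971, 271--278

{[Ro]} Cayley Robinson, Dominating reals and ordinal theories, arXiv:2608.28871

{[Sh:176]} Saharon Shelah, Can you take Solovay's inaccessible away?, Israel J. Math. 48 (1984), 1--47

{[Sh:497]} Saharon Shelah, Set theory without choice: not everything on cofinality is possible, Arch. Math. Logic 36 (1997), 81--125

{[So]} Robert M. Solovay, A model of set-theory in which every set of reals is Lebesgue measurable, Ann. of Math. 92 (1970), 1--56

{[Sp]} Clifford Spector, Recursive well-orderings, J. Symbolic Logic 20 (1955), 151--163

{[Ta]} Michel Talagrand, Compacts de fonctions mesurables et filtres non mesurables, Studia Math. 67 (1980), 13--43

{[Tr]} John Truss, Models of set theory containing many perfect sets, Ann. Math. Logic 7 (1974), 197--219

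\end{document}
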